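\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\baselinestretch}{1.1}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{On distance layers of graphs of girth $2\ell+1$ without longer odd holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For an integer $\ell\ge 2$, let ${\cal G}_{\ell}$ consist of the graphs of girth $2\ell+1$ in which every induced odd cycle has length $2\ell+1$. Let $G\in{\cal G}_{\ell}$, let $S$ be the vertex set of a connected subgraph of $G$, and let $L_i(S)$ be the set of vertices at distance $i$ from $S$. Wu, Xu and Xu proved that if the layers $L_1(S),\ldots,L_{\lfloor \ell/2\rfloor}(S)$ induce bipartite graphs, then so do all later layers, and hence $\chi(G)\le 4$. We give a short proof of their theorem. It follows no vertex down through the layers and does not depend on the parity of $\ell$. Instead, we choose one connected set so that two short paths must share an edge. We also show that $L_i(S)$ induces a bipartite graph for every $i\ge 2$, with no assumption on the earlier layers.
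\end{abstract}

\section{Introduction}

All graphs here are finite and simple. Let $G$ be a graph, let $S\subseteq V(G)$, and let $x$ and $y$ be vertices. We write $x\sim y$ when $x$ and $y$ are adjacent, $N_S(x)$ for the set of neighbors of $x$ that lie in $S$, and $G[S]$ for the subgraph induced on $S$. The set $S$ is {\em connected} if it is nonempty and $G[S]$ is connected. For $i\ge 0$, the {\em layer} $L_i(S)$ consists of the vertices whose distance to the nearest vertex of $S$ is $i$. The number of edges of a path or cycle $P$ is its {\em length} $|P|$. The {\em girth} of $G$ is the least length of a cycle of $G$, a {\em hole} is a chordless cycle with at least four edges, and $\chi(G)$ is the chromatic number of $G$.

Forbidding odd holes bounds the chromatic number in terms of the clique number. This was proved by Scott and Seymour \cite{SS}, and Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} showed that it is enough to forbid the long ones. Much better bounds hold for the family ${\cal G}_{\ell}$, $\ell\ge 2$, of graphs of girth $2\ell+1$ whose odd holes all have length $2\ell+1$. The first such bound answered a question of Plummer and Zha \cite{PZ}, and is due to Xu, Yu and Zha.

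\begin{theorem}\label{thm-XYZ}{\em (\cite{XYZ})}
If $G\in{\cal G}_2$, then $G[L_i(\{u\})]$ is bipartite for all $u\in V(G)$ and $i\ge 0$. Hence $\chi(G)\le 4$.
\end{theorem}

Wu, Xu and Xu extended this to every $\ell$, and from single vertices to connected sets. Their main theorem is the following.

\begin{theorem}\label{thm-main}{\em (\cite[Theorem 1.2]{WXX})}
Let $\ell\ge 2$, let $G\in{\cal G}_{\ell}$, and let $S\subseteq V(G)$ be connected.
\begin{itemize}
\item[$(a)$] If an edge $e$ lies on no cycle of length $2\ell+1$, then $G-e\in{\cal G}_{\ell}$.
\item[$(b)$] If $G[L_i(S)]$ is bipartite for $1\le i\le\lfloor \ell/2\rfloor$, then it is bipartite for all $i\ge 1$.
\item[$(c)$] $\chi(G)\le 4$.
\end{itemize}
\end{theorem}

The substance of the theorem is $(b)$. Three colors are now known to suffice in $(c)$, by work of Chudnovsky and Seymour \cite{CS} for $\ell=2$, of Wu, Xu and Xu \cite{WXX7} for $\ell=3$, of Wang and Wu \cite{WW} for $\ell=4$, and of Chen \cite{Chen}, using \cite{CZ}, for $\ell\ge 5$. These results need long structural arguments, and $(b)$ is not a statement that 3-colorability provides.

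Short arguments for bipartite layers are known when $\ell$ is small and $S$ is one vertex. Chudnovsky and Seymour \cite[1.2]{CS} gave one for Theorem~\ref{thm-XYZ}, and Chen and Xu \cite[Lemma 2.3]{CX} gave one that covers $\ell=3$. Like the proof in \cite{WXX}, they move an odd cycle from one layer to an earlier one. Chen and Xu also report that Lan and Liu proved $(c)$ for $\ell\ge3$ with holes of length $2\ell+3$ allowed; we have not seen that proof.

In this paper, we give a short, self-contained proof of Theorem~\ref{thm-main}. Two of its ingredients are borrowed. The first is to close a path with each of the two arcs of an odd hole, as in \cite{CS,WXX}. For $\ell=2$ nothing more is needed, and our proof is then that of \cite{CS}. The second is to shrink a set until some vertex has only one neighbor in it, which is a standard device in layering arguments (see \cite{SS}). Our observation is that, for $\ell\ge 3$, one such vertex already forces a cycle shorter than the girth. A few more lines give a stronger form of $(b)$.

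\begin{theorem}\label{thm-strong}
Let $\ell\ge 2$, let $G\in{\cal G}_{\ell}$, and let $S\subseteq V(G)$ be connected. Then $G[L_i(S)]$ is bipartite for every $i\ge 2$.
\end{theorem}

Section 2 contains the whole proof of Theorem~\ref{thm-main}. Theorem~\ref{thm-strong} is proved in Section 3.

\section{Proof of Theorem~\ref{thm-main}}

Fix $\ell\ge 2$, a graph $G\in{\cal G}_{\ell}$ and a connected set $S$, and put $L_i=L_i(S)$. Subscripts of $u$, $w$ and $P$ are read modulo $2\ell+1$.

\begin{lemma}\label{lem-layer}
Suppose that $k\ge 2$ and $G[L_k]$ is not bipartite. Then $\ell=2$ and $G[L_{k-1}]$ is not bipartite.
\end{lemma}
\pf A shortest odd cycle of $G[L_k]$ is a hole, so we can write it as $C=u_0u_1\ldots u_{2\ell}u_0$. For each $i$, choose a neighbor $w_i$ of $u_i$ in $L_{k-1}$. If $w_i$ had a second neighbor on $C$, it would lie on a cycle of length at most $\ell+2\le 2\ell$. So $u_i$ is the only neighbor of $w_i$ on $C$, and the vertices $w_i$ are distinct.

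The set $U=L_0\cup\cdots\cup L_{k-2}$ is connected, contains a neighbor of every $w_i$, and sends no edge to $C$. Build a connected set $A\subseteq U$ one vertex at a time, and stop as soon as every $w_i$ has a neighbor in $A$. The last vertex added, say $a$, is then the only neighbor in $A$ of some $w_i$. After rotating the subscripts, we have
\begin{equation}\label{eq-one}
N_A(w_0)=\{a\}.
\end{equation}

For each $i$, let $P_i$ be a shortest path from $w_i$ to $w_{i+\ell}$ in $G[A\cup\{w_i,w_{i+\ell}\}]$. The two arcs of $C$ between $u_i$ and $u_{i+\ell}$ are induced paths of lengths $\ell$ and $\ell+1$. With $P_i$ and the edges $u_iw_i$ and $u_{i+\ell}w_{i+\ell}$, they form holes of lengths $|P_i|+\ell+2$ and $|P_i|+\ell+3$. One of these holes is odd, and so has length $2\ell+1$. As this is the girth, it must be the shorter one. Thus
\begin{equation}\label{eq-length}
|P_i|=\ell-1 \mbox{ for every } i.
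\end{equation}

Suppose that $\ell\ge 3$. The paths $P_0$ and $P_{\ell+1}$ join $w_0$ to $w_{\ell}$ and to $w_{\ell+1}$, respectively. Both have length $\ell-1\ge 2$, so both contain the edge $w_0a$ by (\ref{eq-one}). Hence $(P_0\cup P_{\ell+1})-w_0$ contains a path from $w_{\ell}$ to $w_{\ell+1}$ of length at most $2\ell-4$. Adding $w_{\ell+1}u_{\ell+1}u_{\ell}w_{\ell}$ gives a cycle of length at most $2\ell-1$, a contradiction.

Therefore $\ell=2$. Now (\ref{eq-length}) says that $w_i\sim w_{i+2}$ for every $i$, so $w_0w_2w_4w_1w_3w_0$ is an odd cycle of $G[L_{k-1}]$. This proves Lemma~\ref{lem-layer}. \qed

\medskip

By Lemma~\ref{lem-layer} and induction, if $G[L_1]$ is bipartite then so is $G[L_i]$ for every $i\ge 1$. Since $\lfloor \ell/2\rfloor\ge 1$, this proves $(b)$.

For $(c)$, take $S=\{u\}$ for a vertex $u$. As $G$ has no triangle, $G[L_1]$ has no edge, and so every layer induces a bipartite graph. Use two colors on the even layers and two other colors on the odd layers. This colors the component containing $u$ properly, and $u$ was arbitrary.

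For $(a)$, note that $G-e$ keeps every cycle of length $2\ell+1$, so its girth is $2\ell+1$. Suppose that $G-e$ has a longer odd hole $D$. Then $e$ is the only chord of $D$ in $G$, and it divides $D$ into two holes of $G$, both containing $e$, of total length $|D|+2$. One of them is odd and so has length $2\ell+1$, contrary to the choice of $e$. This completes the proof of Theorem~\ref{thm-main}. \qed

\section{Proof of Theorem~\ref{thm-strong}}

Suppose that $G[L_k]$ is not bipartite for some $k\ge 2$, and take $u_i$, $w_i$ and $U$ as in the proof of Lemma~\ref{lem-layer}. Then $\ell=2$, and $W=w_0w_2w_4w_1w_3w_0$ is a cycle. Since $G$ has girth 5, $W$ is a hole, and no vertex of $U$ has two neighbors on $W$.

Among all paths that join two nonadjacent vertices of $W$ and have their internal vertices in $U$, let $Q$ be a shortest one. By symmetry, its ends are $w_0$ and $w_1$. The path $Q$ is induced, and $|Q|\ge 3$. If $w_4$ had a neighbor $x$ in the interior of $Q$, then $x\not\sim w_1$, and following $Q$ from $w_0$ to $x$ and then passing to $w_4$ would give a shorter such path. So $w_4$ has no neighbor in the interior of $Q$.

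It follows that each of $w_1u_1u_0w_0$ and $w_1w_4u_4u_0w_0$ forms a hole with $Q$. These holes have lengths $|Q|+3$ and $|Q|+4$, so one of them is odd and longer than 5. This contradiction proves Theorem~\ref{thm-strong}. \qed

\section{Remarks}

The proof of Theorem~\ref{thm-main}$(b)$ in \cite{WXX} follows every vertex of $C$ back through $\lfloor \ell/2\rfloor+1$ layers. It must control the intersections of the resulting $2\ell+1$ paths and the edges between them, and it then examines the possible edges at their far ends, separately for even and odd $\ell$. All of these steps are replaced by the choice of $A$ in (\ref{eq-one}). For $\ell\ge 3$ no induction is needed either, because no earlier layer has to be bipartite.

The condition $i\ge 2$ cannot be dropped from Theorem~\ref{thm-strong}. The Petersen graph belongs to ${\cal G}_2$, and if $S$ is the vertex set of one of its 5-cycles, then $L_1(S)$ induces another 5-cycle.

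The remaining theorems of \cite{WXX} concern only ${\cal G}_2$, and we have not reproved them. They were steps towards the conjecture of Plummer and Zha that these graphs are 3-colorable, which is settled in \cite{CS}.

\end{document}
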